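\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{An exact energy criterion and an instability count for discrete breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kevrekidis, Cuevas--Maraver and Pelinovsky proposed that the slope of the energy-frequency curve $H(\omega)$ governs the stability of discrete breathers, on the basis of a local expansion and of numerics. We prove a global form of this criterion on infinite lattices of any dimension, with no small parameter. When the phonon multipliers stay in separate half circles, we obtain an exact instability index formula. For fundamental breathers in even hard or soft potentials, the slope condition is then necessary and sufficient for spectral stability. For ground states of hard quartic lattices this holds at almost every frequency above the band, with no spectral hypothesis. Finally, we show that sound radiation can reverse the proposed transition in asymmetric Fermi--Pasta--Ulam chains.
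\end{abstract}
\maketitle

{\it Introduction.}
Discrete breathers are spatially localized, time-periodic motions of anharmonic lattices. They occur in Klein--Gordon (KG) and Fermi--Pasta--Ulam (FPU) models and have been observed in Josephson ladders, cantilever arrays and many other systems; see the reviews~\cite{aubry,FG}. For solitary waves, stability is decided by the Vakhitov--Kolokolov (VK) condition~\cite{VK,GSS} and, more generally, by index formulas~\cite{KKS,CP}. These tools require a time-independent linearization, which breathers do not have.

Kevrekidis, Cuevas--Maraver and Pelinovsky~\cite{KCP} proposed a substitute. Near an extremum of the breather energy $H(\omega)$, they obtained the equation
\begin{equation}\label{old}
\lambda^2TH'(\omega)+\lambda^4M_0+\mathcal O(\lambda^6)=0
\end{equation}
for the small Floquet exponents $\lambda$. They inferred the sign of $M_0$ from small-amplitude asymptotics and numerics, and concluded that $H'<0$ ($H'>0$) signals instability in hard (soft) potentials. This argument is local in $\omega$ and does not control multipliers away from $1$, and a general classification was left open. The idea was later extended to traveling waves~\cite{Xu}. Rigorous stability results for breathers have mostly required weak coupling or small amplitude~\cite{PelSak,PPP}.

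More is known in finite dimensions. Parity tests for instability are given in~\cite{BT,PWY}, and bounds on the number of real multipliers in~\cite{PW}. The comparison of periodic and antiperiodic Morse indices goes back to~\cite{Bott,BTZ}, and even convex systems are known to have an elliptic orbit~\cite{DDE}. For a breather on an infinite lattice, however, the periodic Morse index is infinite, and in FPU lattices the unit multiplier lies in the continuous spectrum.

In this work, we prove an instability test (Theorem~\ref{t1}) and an exact count (Theorem~\ref{t2}) at arbitrary amplitude and coupling. From them we derive our main result, a necessary and sufficient energy criterion for even potentials, which also excludes oscillatory and period-doubling instabilities (Theorems~\ref{t3} and~\ref{t4}). We then show that (\ref{old}) misses a cubic term in asymmetric FPU chains (Theorem~\ref{t5}). All proofs are given in the Supplementary Material below.\\

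{\it Mathematical Setup.}
We consider on $\mathbb Z^d$ the lattice
\begin{equation}\label{lattice}
\ddot u+V'(u)+\nabla^*W'(\nabla u)=0,
\end{equation}
where $\nabla u$ lists the differences of $u$ along nearest-neighbor bonds. The potentials are smooth and vanish at $0$ together with their first derivatives. We assume $W''(0)=C>0$, and either $V''(0)>0$ or $V\equiv0$ (the FPU case). The operator $\Omega=(V''(0)+C\nabla^*\nabla)^{1/2}$ is bounded and injective on $\ell^2$. Its spectrum is the phonon band $[\Omega_-,\Omega_+]$.

To treat both cases together, we use $z=(q,p)=(\Omega u,\dot u)\in\ell^2\times\ell^2$. Then
\begin{equation}\label{qp}
\dot q=\Omega p,\qquad \dot p=-\Omega\big(q+\Phi'(q)\big),\qquad H=\tfrac12|p|^2+\tfrac12|q|^2+\Phi(q),
\end{equation}
where $\Phi$ is the anharmonic part of the potential energy. It is smooth on $\ell^2$ because $\nabla\Omega^{-1}$ is bounded. A {\it breather} is a nonconstant solution of period $T=2\pi/\omega$. Whenever $H'(\omega)$ appears, the breather is assumed to lie on a {\it branch}, that is, a family whose initial data are $C^1$ in $\omega$.

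We write $z(t+P)=\varepsilon z(t)$ along the branch. The choice $(P,\varepsilon)=(T,1)$ is always allowed. If $V,W$ are even and $z(t+T/2)=-z(t)$, the breather is {\it symmetric}, and we may take $(P,\varepsilon)=(T/2,-1)$, as was done numerically in~\cite{FG2}. The linearized equation is
\begin{equation}\label{lin}
\dot x=JB(t)x,\qquad J=\begin{pmatrix}0&\Omega\\-\Omega&0\end{pmatrix},\qquad B=\begin{pmatrix}1+K&0\\0&1\end{pmatrix},\qquad K(t)=\Phi''(q(t)).
\end{equation}
The operator $K(t)$ is $P$-periodic and norm continuous. It is compact, since $V''(u)-V''(0)$ and $W''(\nabla u)-C$ vanish at spatial infinity.

Let $U(t)$ be the propagator of (\ref{lin}) and let $M=\varepsilon U(P)$. The {\it multipliers} are the points of the spectrum of $M$; for $P=T/2$ their squares are the usual Floquet multipliers. Since $M-\varepsilon e^{PJ}$ is compact, the multipliers with $|\mu|>1$ are isolated eigenvalues of finite multiplicity. Let $N_u$ be their total algebraic multiplicity. {\it Spectral stability} means $N_u=0$. As in~\cite{KCP}, the breather is {\it nondegenerate} if $\ker(M-1)$ is spanned by $\dot z(0)$.

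Let $\cH_\pm$ be the space of $\ell^2$-valued functions with $v(t+P)=\pm\varepsilon v(t)$ and inner product $\la v,w\ra=\int_0^P(v,w)\,dt$. We denote the frequencies in their Fourier series by $k$. We use two conditions:
\begin{itemize}
\item[(C1)] No positive frequency of $\cH_+$ lies in $[\Omega_-,\Omega_+]$.
\item[(C2)] The function $\varepsilon\sin(Px)/x$ has no zero on $[\Omega_-,\Omega_+]$. Its sign there is denoted by $\sigma$.
\end{itemize}
The first is the usual nonresonance condition. The second keeps the two arcs of phonon multipliers in separate half circles. It implies (C1), as well as the same condition for $\cH_-$.

The Hessians of the action on $\cH_\pm$ are
\[
\cL_\pm=-\Omega^{-2}\partial_t^2-1-K=G_\pm^{-1}-K,
\]
where $G_\pm$ acts at frequency $k$ as $\Omega^2(k^2-\Omega^2)^{-1}$, and as $-1$ if $k=0$. Under (C1) for $\cL_+$, and (C2) for $\cL_-$, they are self-adjoint Fredholm operators. We measure their Morse indices relative to the vacuum. Thus $m_\pm\in\mathbb Z$ is the net number of eigenvalues of $G_\pm^{-1}-sK$ that become negative as $s$ goes from $0$ to $1$, with zero counted as nonnegative.

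\begin{theorem}\label{t1}
Assume (C1). A nondegenerate breather with $(-1)^{m_+}H'(\omega)>0$ has a real multiplier $\mu>1$.
\end{theorem}

The index $m_+$ is constant along a nondegenerate branch satisfying (C1), so the test applies at any distance from an extremum.

Under (C2) we can count the instabilities. We use the $M$-invariant quadratic form of
\begin{equation}\label{S}
S=\varepsilon(F+F^*),\qquad F=\int_0^PB(t)U(t)\,dt .
\end{equation}
This is the classical invariant $J^{-1}(M-M^{-1})$ of a symplectic map, written without inverting $J$. For each eigenvalue with $|\mu|=1$ and ${\rm Im}\,\mu>0$, isolated or embedded, take the largest dimension of a subspace of its root space on which $\sigma S\le0$. Let $N_-$ be the sum of these dimensions. It counts the modes whose Krein signature is opposite to that of the phonons in the same half circle.

\begin{theorem}\label{t2}
Assume (C2). Let the breather be nondegenerate, let $H'(\omega)\ne0$, and suppose that $-1$ is not an eigenvalue of $M$. Then
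\begin{equation}\label{count}
N_u+2N_-=\sigma\,(m_--m_+-\chi)-1,
\end{equation}
where $\chi=1$ if $H'(\omega)<0$ and $\chi=0$ if $H'(\omega)>0$.
\end{theorem}

Neither evenness, convexity nor time reversibility is required. If the right side of (\ref{count}) is $0$, the breather is spectrally stable. If it is $1$, there is exactly one unstable multiplier, and it is real.\\

{\it Application: KG and FPU breathers in even potentials.}
Consider symmetric breathers, with $P=T/2$. We distinguish two cases:
\[
\begin{array}{lll}
\text{hard:}& V''\ge V''(0),\quad W''\ge C,\qquad&\omega>\Omega_+;\\[2pt]
\text{soft:}& V''\le V''(0),\quad W''\le C,&\Omega_+/2<\omega<\Omega_- .
\end{array}
\]
In both cases $K$ is semidefinite, so the eigenvalues of $G_+K$ are real. Let $\nu$ be the number of those exceeding $1$, with multiplicity. We call the breather {\it fundamental} if $\nu=1$. This corresponds to the index-one hypothesis of the VK theory. In the hard case, we call the breather {\it ordered} if, after a time shift, $u$ is even in $t$ and every $(-1)^{n_1+\dots+n_d}u_n$ is nonincreasing on $[0,T/2]$.

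\begin{theorem}\label{t3}
In the hard and soft cases, $N_u\le\nu$. For a fundamental breather the following holds.
\begin{itemize}
\item[(a)] If $H'(\omega)\ge0$ in the hard case, or $H'(\omega)\le0$ in the soft case, the breather is spectrally stable.
\item[(b)] Otherwise $N_u=1$ and the unstable multiplier lies in $(1,\infty)$, provided the breather is nondegenerate or (in the hard case) ordered.
\end{itemize}
\end{theorem}

In case (b) the breather is also orbitally unstable for the nonlinear flow, by the principle of linearized instability~\cite[Sec.~8.2]{Henry}.

The hypotheses can be verified for the quartic lattices
\begin{equation}\label{quartic}
V(u)=\tfrac12V''(0)u^2\pm\tfrac a4u^4,\qquad W(r)=\tfrac12Cr^2\pm\tfrac b4r^4,\qquad a,b\ge0,\quad a+b>0,
\end{equation}
with the upper signs in the hard case and $a=0$ in the FPU case. A {\it ground state} is a symmetric breather whose Lagrangian action has the least absolute value among those of the same frequency.

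\begin{theorem}\label{t4}
For (\ref{quartic}), ground states exist at every frequency in the hard or soft range, and all of them are fundamental. In the hard case all of them are ordered, and for almost every $\omega>\Omega_+$ all of them lie on branches. Hence, in a hard quartic lattice with any $d\ge1$ and $C>0$, and for almost every $\omega>\Omega_+$,
\[
\text{a ground state is spectrally stable if and only if }H'(\omega)\ge0 .
\]
\end{theorem}

The equivalence also holds at an exceptional frequency for every ground state that lies on a branch. The theorem covers the 2D hard $\phi^4$ lattice studied numerically in~\cite{KCP}, and the $\beta$-FPU lattice in any dimension. Hard breathers were constructed variationally in~\cite{AKK}. The new point is the determination of their stability.\\

{\it Application: 1D FPU breathers.}
Now let $d=1$, $V\equiv0$, $C=1$, $\omega>2$ and $P=T$, with $W$ not necessarily even. The breather carries a static elongation
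\[
\Delta(\omega)=\sum_n\overline{r_n},\qquad r_n=u_{n+1}-u_n,
\]
where the bar denotes the time average. A perturbation that changes the frequency also changes $\Delta$, and so emits sound.

\begin{theorem}\label{t5}
Let the breather be nondegenerate at $\omega_0$, with $H'(\omega_0)=0$ and $\Delta'(\omega_0)\neq0$. There is $\lambda_0>0$ such that the following holds for $\omega$ near $\omega_0$.
\begin{itemize}
\item[(a)] If $H'(\omega)>0$, there is an unstable real multiplier $e^{\lambda T}$ with
\begin{equation}\label{rate}
\lambda=\frac{2H'(\omega)}{\omega_0\,\Delta'(\omega_0)^2}\,\big(1+o(1)\big),\qquad\omega\to\omega_0 .
\end{equation}
\item[(b)] If $H'(\omega)\le0$, there is no multiplier in $(1,e^{\lambda_0T}]$.
\item[(c)] If $m_+$ is odd, there is a real multiplier larger than $e^{\lambda_0T}$ on both sides of $\omega_0$ and at $\omega_0$.
\end{itemize}
\end{theorem}

Thus the new multiplier appears on the side $H'>0$, for hard and soft potentials alike, and its exponent is linear in $H'$. At such an extremum, the transition predicted in~\cite{KCP} for hard FPU chains cannot occur on the infinite lattice. The cause is a term of order $\lambda^3$ that is absent from (\ref{old}). A similar cubic term is known for KdV-type solitary waves~\cite{PeW}.

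The condition $\Delta'(\omega_0)\ne0$ can hold automatically. We show this for $W'(r)=r+r^2+r^3/3$, which lies in the parameter range where energy thresholds were computed in~\cite{SR}. We have not evaluated $\Delta'$ for the parameters used in~\cite{KCP}. The cubic term comes from the continuous acoustic spectrum, so Theorem~\ref{t5} makes no claim about computations on a finite chain.\\

{\it Conclusions.}
The energy-frequency slope enters an exact instability count for discrete breathers. For fundamental breathers in even potentials it decides spectral stability, as the VK slope does for solitary waves. For hard quartic ground states this needs no nondegeneracy assumption. In asymmetric FPU chains with $\Delta'\neq0$, sound radiation fixes the direction of the bifurcation.

Nondegeneracy remains a hypothesis in Theorems~\ref{t1}, \ref{t2} and~\ref{t5}, and in the soft case of Theorem~\ref{t3}(b). When the phonon arcs overlap, Theorem~\ref{t1} still applies, but we have no exact count.

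\section*{Supplementary Material}

We use the following standard facts on spectral flow~\cite{RS,FPR}. Let $K_s$ be a piecewise affine path of bounded self-adjoint operators, starting at $0$, with $G_\pm K_s$ compact. The net number of eigenvalues of $G_\pm^{-1}-K_s$ that become negative depends only on the endpoint. If $1-G_\pm K_s$ is invertible at the endpoint, its Leray--Schauder degree is $-1$ raised to this number. At a crossing of zero, the derivatives of the crossing eigenvalues of a self-adjoint family are the eigenvalues of its derivative compressed to the kernel.

\subsection{The characteristic function and proof of Theorem~\ref{t1}}

For real $\lambda$, let $G(\lambda)$ act on $\cH_+$ at frequency $k$ as
\[
-\Omega^2\big(\Omega^2+(\lambda+ik)^2\big)^{-1},\qquad G(0)=G_+ .
\]
This operator is real, and $G(\lambda)^*=G(-\lambda)$. For real $x$ we have $|x^2+(\lambda+ik)^2|\ge\max(\lambda^2,|k^2-x^2|)$. Hence $G(\lambda)$ is uniformly bounded and strongly continuous, its $k$th block is $\mathcal O(k^{-2})$, and $\|G(\lambda)\|\le\Omega_+^2/\lambda^2$.

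The operator $K$ followed by projection on one frequency is compact. Therefore $G(\lambda)K$ is compact and norm continuous in $\lambda$, also at $\lambda=0$ in the FPU case. Put $D(\lambda)=1-G(\lambda)K$. Fourier expansion of (\ref{lin}) and the injectivity of $\Omega$ show that $v\in\ker D(\lambda)$ exactly when $e^{\lambda t}v$ is the first component of a solution with multiplier $e^{\lambda P}$. In the same way, $\ker\cL_\pm\cong\ker(M\mp1)$.

{\it Reduction to the kernel.} Let $\Pi$ be the orthogonal projection on $Z=\ker\cL_+$, and put
\[
\tilde K=K-\Pi,\qquad \tilde D(\lambda)=1-G(\lambda)\tilde K,\qquad R(\lambda)=\tilde D(\lambda)^{-1}G(\lambda).
\]
Adding $\Pi$ to $\cL_+$ moves its zero eigenvalues to $1$. So for small $|\lambda|$ the operator $\tilde D(\lambda)$ is invertible and has degree $(-1)^{m_+}$. Moreover, $R$ is strongly continuous, $R(\lambda)^*=R(-\lambda)$ and $R(0)=(\cL_++\Pi)^{-1}$. Define on $Z$ the bilinear form
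\[
e_\lambda(\psi_1,\psi_2)=\la(1-R(\lambda))\psi_1,\psi_2\ra .
\]
Since $D=\tilde D\,(1-R\Pi)$, the operator $D(\lambda)$ is invertible exactly when $\det e_\lambda\ne0$, and then
\begin{equation}\label{deg}
\deg D(\lambda)=(-1)^{m_+}\,{\rm sign}\det e_\lambda .
\end{equation}

Suppose that no element of $Z$ has a component at $k=0$. This holds if the breather is nondegenerate, since then $Z=\mathbb R\dot q$, and also if $\varepsilon=-1$. Each $\psi\in Z$ then has the form $\psi=\Omega^2h$, where $h$ has Fourier coefficients $(k^2-\Omega^2)^{-1}(K\psi)_k$, $k\ne0$, and is $H^2$ in time.

Put $f(\lambda)=-2\lambda\dot h-\lambda^2h$. Comparing Fourier coefficients gives $\psi=G(\lambda)(K\psi+f(\lambda))$, and hence $(1-R(\lambda))\psi=R(\lambda)f(\lambda)$. Using this for $\psi_1$ at $\lambda$ and for $\psi_2$ at $-\lambda$, we get $e_\lambda=\la f_1(\lambda),\psi_2\ra-\la R(\lambda)f_1(\lambda),f_2(-\lambda)\ra$. Explicitly,
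\begin{align}
e_\lambda(\psi_1,\psi_2)&=-2\lambda\la\dot h_1,\psi_2\ra-\lambda^2\la h_1,\psi_2\ra+\lambda^2\big\la R(\lambda)(2\dot h_1+\lambda h_1),\,2\dot h_2-\lambda h_2\big\ra\label{exact}\\
&=-2\lambda\la\dot h_1,\psi_2\ra+\lambda^2E(\psi_1,\psi_2)+o(\lambda^2),\label{expand}
\end{align}
where $E(\psi_1,\psi_2)=4\la R(0)\dot h_1,\dot h_2\ra-\la h_1,\psi_2\ra$.

{\it The phase mode.} For $\psi=\dot q$, equation (\ref{qp}) gives $\Omega h=p$ and $\dot h=-q-\Phi'(q)$. In particular, $\la h,\dot q\ra=\|p\|^2$. Put $(\xi,\eta)=\partial_\omega z-(t/\omega)\dot z$. Differentiating $z(t+P)=\varepsilon z(t)$ in $\omega$ shows that $\xi,\eta\in\cH_+$. They satisfy
\[
\dot\xi=\Omega\eta-\dot q/\omega,\qquad\dot\eta=-\Omega(1+K)\xi-\dot p/\omega .
\]
Hence $\cL_+\xi=2\dot h/\omega$, so that
\begin{equation}\label{xi}
\dot h\perp Z,\qquad R(0)\dot h=\tfrac\omega2(\xi-\Pi\xi).
\end{equation}
At every time, $H'(\omega)=-(\dot h,\xi)+(p,\eta)$. Also $\la p,\eta\ra=\la h,\Omega\eta\ra=-\la\dot h,\xi\ra+\|p\|^2/\omega$. Integration over $[0,P]$ gives
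\begin{equation}\label{Hprime}
PH'(\omega)=\|p\|^2/\omega-2\la\dot h,\xi\ra=2\la p,\eta\ra-\|p\|^2/\omega .
\end{equation}
Together with (\ref{xi}), this yields
\begin{equation}\label{slope}
E(\dot q,\dot q)=2\omega\la\xi,\dot h\ra-\|p\|^2=-\omega PH'(\omega).
\end{equation}
In particular, $H'$ does not depend on the branch chosen through the breather.

If $Z=\mathbb R\dot q$, then (\ref{deg}), (\ref{expand}), (\ref{xi}) and (\ref{slope}) give
\begin{equation}\label{deg2}
\deg D(\lambda)=-(-1)^{m_+}\,{\rm sign}\,H'(\omega)\qquad\text{for small }\lambda>0 .
\end{equation}
Under the hypothesis of the theorem this degree is $-1$, whereas it is $1$ for large $\lambda$. So $D(\lambda)$ has a kernel for some $\lambda>0$. \hfill$\square$

\subsection{The invariant form and proof of Theorem~\ref{t2}}

The propagator satisfies $UJU^*=J$, and $JF=U(P)-1$. Taking adjoints gives $JF^*J=(1-U(P)^{-1})J$. Since $J$ is injective and has dense range, we obtain
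\begin{equation}\label{Sprop}
JS=M-M^{-1},\qquad M^*SM=S,\qquad\ker S=\ker(M-1)\oplus\ker(M+1).
\end{equation}
For $K=0$ we have $S=2\varepsilon\sin(P\Omega)/\Omega$ on each component. In general $S$ differs from this by a compact operator. By (C2), $\sigma S$ is therefore Fredholm and has a finite number $\kappa$ of negative eigenvalues.

{\it Computation of $\kappa$.} We claim that, with no nondegeneracy assumption,
\begin{equation}\label{kappa}
\kappa=\sigma(m_--m_+)-\dim\ker\cL_\sigma .
\end{equation}
Let $A(t)=|K(t)|+A_0$, where $A_0$ is a fixed compact, positive, injective operator. Let $K_s$ run linearly from $0$ to $-cA$, and then linearly to $K$, where $c\ge1$. The derivative $\partial_sK_s$ is strictly negative on the first segment and strictly positive on the second. The crossings are therefore isolated, and we choose $c$ so that the corner is not a crossing.

Let $\Theta=\int_0^PU^*(\partial_sB)U\,dt$. Variation of constants gives $\partial_sU(P)=U(P)J\Theta$, hence $\partial_sF=(U(P)^*)^{-1}\Theta$. For $x=x_++x_-$ with $Mx_\pm=\pm x_\pm$, it follows that
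\[
(\partial_sS\,x,x)=2(\Theta x,M^{-1}x)=2(\Theta x_+,x_+)-2(\Theta x_-,x_-).
\]
On the other hand, $(\Theta x_\pm,x_\pm)=-\la\partial_s\cL_\pm v_\pm,v_\pm\ra$, where $v_\pm\in\ker\cL_\pm$ corresponds to $x_\pm$. So $\kappa$ and $\sigma(m_--m_+)$ have the same jump at every interior crossing. Both vanish at the start of the path.

At the endpoint, the zero eigenvalues of $\cL_\pm$ arrive from above and do not change $m_\pm$. Exactly $\dim\ker\cL_\sigma$ eigenvalues of $\sigma S$ arrive at zero from below. This proves (\ref{kappa}).

{\it The slope.} Put $x_0=\dot z(0)=J\,{\rm grad}\,H$ and $x_1=\partial_\omega z(0)$. Differentiating $z(P)=\varepsilon z(0)$ gives $M^{\pm1}x_1=x_1\pm(P/\omega)x_0$. By (\ref{Sprop}), $Sx_1=(2P/\omega)\,{\rm grad}\,H$, so that
\begin{equation}\label{Sx}
(Sx_1,x_1)=\frac{2P}{\omega}H'(\omega).
\end{equation}

{\it An upper bound.} We complexify the phase space. Let $Y$ be a finite sum of root spaces with $|\mu|>1$. For $y\in Y$, the vector $M^{-j}y$ decays exponentially as $j\to\infty$, while $M^{-j}x_1$ grows linearly. Invariance of $S$ then gives $(Sy,x)=0$ for all $x\in Y\oplus\mathbb Cx_1$. The space $Y\oplus\mathbb Cx_1$ meets $\ker S$ trivially, because $M^2-1$ is injective on it.

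A subspace on which $\sigma S\le0$ and which meets $\ker S$ trivially projects injectively into the negative spectral subspace of $\sigma S$. Hence
\begin{equation}\label{bound}
N_u\le\kappa,\qquad\text{and}\qquad N_u\le\kappa-1\quad\text{if }\sigma H'(\omega)\le0 .
\end{equation}

{\it The exact count.} Under the hypotheses of Theorem~\ref{t2}, $\ker S=\mathbb Cx_0$. The quotient by $x_0$, with the form $\sigma S$, is a Pontryagin space with $\kappa$ negative squares, and $M$ induces a unitary operator on it. As in the time-independent setting of~\cite{CP}, we use Pontryagin's theorem~\cite[Ch.~IX]{Bognar}: such an operator has a nonpositive invariant subspace of dimension $\kappa$ on which all its eigenvalues satisfy $|\mu|\ge1$.

Root spaces of distinct eigenvalues with $|\mu|\ge1$ are $S$-orthogonal, and no nonpositive subspace has dimension above $\kappa$. Therefore $\kappa$ is the sum, over $|\mu|\ge1$, of the largest dimensions of nonpositive subspaces of the root spaces. The eigenvalues $\mu\ne\pm1$ contribute $N_u+2N_-$, and $-1$ contributes nothing.

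At $\mu=1$ the eigenspace in the quotient is spanned by $x_1$. A relation $(M-1)x_2=x_1+c'x_0$ would give
\[
(Sx_1,x_1)=(Sx_2,(M^{-1}-1)x_1)=0,
\]
contrary to (\ref{Sx}). So the root space is spanned by $x_1$. It contributes $1$ if $\sigma H'<0$, and $0$ otherwise.

For $\sigma=1$, (\ref{kappa}) now reads $N_u+2N_-+\chi=m_--m_+-1$. For $\sigma=-1$ it reads $N_u+2N_-+1-\chi=m_+-m_-$. Both are (\ref{count}). \hfill$\square$

\subsection{Even potentials and proof of Theorem~\ref{t3}}

Condition (C2) holds with $\sigma=-1$ in the hard case and $\sigma=1$ in the soft case. Along the path $sK$, every crossing has a definite direction. Indeed, $v=sG_\pm Kv$ and $\la Kv,v\ra=0$ force $Kv=0$, hence $v=0$. The crossings in $\cH_+$ with $0<s<1$ have total multiplicity $\nu$. Therefore
\[
\text{hard: }\ m_+=\nu,\quad m_-\ge0;\qquad\qquad\text{soft: }\ m_+=-\nu-\dim Z,\quad m_-\le0 .
\]
In both cases (\ref{kappa}) gives $\kappa\le\nu$. The bound $N_u\le\nu$ and part (a) follow from (\ref{bound}).

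For a nondegenerate fundamental breather, $m_+=1$ in the hard case and $m_+=-2$ in the soft case. Theorem~\ref{t1} then gives (b). It remains to prove (\ref{deg2}) for an ordered breather, which may be degenerate.

{\it Positivity on odd functions.} Let $s_n=(-1)^{n_1+\dots+n_d}$ and $\phi_n=-s_n\dot u_n$, so that $\phi_n\ge0$ on $[0,P]$. For neighbors $l\sim n$ put $c_{nl}=W''(u_n-u_l)>0$. Differentiating (\ref{lattice}) gives
\begin{equation}\label{phi}
\ddot\phi_n+V''(u_n)\phi_n+\sum_{l\sim n}c_{nl}(\phi_n+\phi_l)=0 .
\end{equation}
So $\phi_n$ is concave on $[0,P]$. If it vanishes at an interior point, it vanishes identically, and by (\ref{phi}) so do its neighbors. As the breather is nonconstant, $\phi_n>0$ on $(0,P)$ for all $n$.

The form domain of $\cL_+$ consists of the functions $v=\Omega w$ with $w$ antiperiodic and $H^1$ in time. If $w$ is odd, it vanishes at $0$ and $P$. Write $w_n=s_n\phi_n\zeta_n$. For $w$ compactly supported in $(0,P)\times\mathbb Z^d$, integration by parts with (\ref{phi}) gives Jacobi's identity
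\[
\la\cL_+v,v\ra=\int_0^P\Big[\sum_n\phi_n^2\dot\zeta_n^2+\sum_{{\rm bonds}\ nl}c_{nl}\phi_n\phi_l(\zeta_n-\zeta_l)^2\Big]dt .
\]
By density and Fatou's lemma, the left side is at least the right side for every odd $w$. So $\cL_+\ge0$ on odd functions, and its odd kernel is $\mathbb R\dot q$. Since $K$ is even in $t$, we have $Z=\mathbb R\dot q\oplus Z_e$, where $Z_e$ consists of even functions.

{\it The even kernel does not change the degree.} The term of order $\lambda$ in (\ref{expand}) is antisymmetric. It vanishes on $Z_e\times Z_e$ by parity, and for $\psi_1=\dot q$ by (\ref{xi}). So it vanishes identically. By parity, $E(\dot q,\psi)=0$ for $\psi\in Z_e$.

Let $0\ne\psi=\Omega^2h\in Z_e$. Then $\dot h$ is odd and orthogonal to $Z$, so $v_0=R(0)\dot h$ is odd and solves $\cL_+v_0=\dot h$. Let $v$ be the odd antiperiodic function with $\dot v=-\psi$. Then $\la\dot h,v\ra=\la h,\psi\ra$. Since $1+K\ge0$, we also have $\la\cL_+v,v\ra\le\|\Omega h\|^2=\la h,\psi\ra$. The inequality $\la\cL_+(v-v_0),v-v_0\ra\ge0$ now gives
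\[
\la R(0)\dot h,\dot h\ra\ge2\la\dot h,v\ra-\la\cL_+v,v\ra\ge\la h,\psi\ra .
\]
Thus $E(\psi,\psi)\ge3\|\Omega h\|^2>0$. By (\ref{slope}), $\det e_\lambda$ has the sign of $-H'$ for small $\lambda>0$. This proves (\ref{deg2}), and hence (b). \hfill$\square$

\subsection{Ground states and proof of Theorem~\ref{t4}}

We use the dual variational method~\cite{CE,EW}. Put $\Gamma q=(a^{1/4}u,b^{1/4}\nabla u)$, so that $\Gamma$ is bounded and $\Phi(q)=\pm\frac14\sum(\Gamma q)^4$. Powers are taken componentwise, and $L^j$ norms are taken over $[0,P]$ and all components. With $\cG=\pm\Gamma G_+\Gamma^*$, symmetric breathers correspond to the nonzero solutions of
\[
v=\cG v^3,\qquad\text{through}\quad v=\Gamma q,\quad q=\pm G_+\Gamma^*v^3 .
\]
Their action over $[0,P]$ is $\pm\frac14\|v\|_4^4$.

{\it Existence.} The operator $G_+$ is the antiperiodic convolution with
\begin{equation}\label{green}
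\frac{\Omega\sin(\Omega(P/2-t))}{2\cos(\Omega P/2)},\qquad0\le t\le P .
\end{equation}
So $\cG$ maps $L^{4/3}$ boundedly into the Lipschitz functions with values in $\ell^2$. Hence
\[
\Lambda=\sup\{\la\cG f,f\ra:\|f\|_{4/3}=1\}
\]
is finite. It is positive because $\pm G_+>0$ at frequency $\omega$.

By Ekeland's principle there is a maximizing sequence with $\cG f_j-\Lambda f_j^{1/3}\to0$ in $L^4$. The functions $\cG f_j$ are bounded in $L^2$ and their $L^4$ norms tend to $\Lambda$. So their supremum norms stay away from zero. After lattice translations and passage to a subsequence, $f_j\rightharpoonup f$ and, by the Arzel\`a--Ascoli theorem, $\cG f_j\to\cG f\ne0$ uniformly at each site.

Then $f_j\to(\cG f/\Lambda)^3$ in $L^{4/3}$ at each site, so $\cG f=\Lambda f^{1/3}$. It follows that
\[
\Lambda\|f\|_{4/3}^{4/3}=\la\cG f,f\ra\le\Lambda\|f\|_{4/3}^2 .
\]
As $0<\|f\|_{4/3}\le1$, the norm equals $1$. Thus $v=\Lambda^{-1/2}f^{1/3}$ is a solution that maximizes
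\[
Q(v)=\la\cG v^3,v^3\ra/\|v\|_4^6 .
\]
Every nonzero solution has $Q(v)=\|v\|_4^{-2}$. So ground states exist, and they are exactly the solutions that maximize $Q$.

{\it The index.} Here $K=\pm3\Gamma^*v^2\Gamma$. The nonzero eigenvalues of $G_+K$ are therefore those of the compact self-adjoint operator $3v\cG v$ on $L^2$. This operator has the eigenvector $v^2$ with eigenvalue $3$. For $g\in L^4$ with $\la v^3,g\ra=0$, the second variation of $Q$ at a ground state gives
\[
6\|vg\|_2^2+9\la\cG v^2g,v^2g\ra\le9\|vg\|_2^2 .
\]
The functions $vg$ are dense among the $L^2$ functions that are orthogonal to $v^2$ and vanish where $v$ does. Hence $3v\cG v\le1$ on the orthogonal complement of $v^2$, and $\nu=1$.

{\it Ordering.} In the hard case $G_+>0$, and $\Lambda$ is the squared norm of $\Gamma G_+^{1/2}:L^2\to L^4$. So the ground states are the suitably scaled maximizers, over antiperiodic $u\in H^1$, of
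\[
\frac{\big(a\|u\|_4^4+b\|\nabla u\|_4^4\big)^{1/2}}{\|\dot u\|_2^2-V''(0)\|u\|_2^2-C\|\nabla u\|_2^2}.
\]
Let $u$ be a ground state. Each $|u_n|$ is $P$-periodic and has a zero. Its symmetric decreasing rearrangement $u_n^*$ on $[-P/2,P/2]$ vanishes at the endpoints, and we extend it antiperiodically. The P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities~\cite{LL}, with the binomial formula, give
\[
\int(\dot u_n^*)^2\le\int\dot u_n^2,\qquad\int(u_n-u_l)^j\le\int(|u_n|+|u_l|)^j\le\int(u_n^*+u_l^*)^j,\quad j=2,4 .
\]
Replacing $u_n$ by $s_nu_n^*$ thus does not decrease the quotient. So $(s_nu_n^*)$ is an ordered ground state, and equality holds in the first inequality and in those with $j=2$.

By the positivity of $\phi_n$ proved above, $\dot u_n^*\ne0$ on $(0,P)$. The first equality then makes $|u_n|$ a translate of $|u_n^*|$~\cite{BZ}. Since the rearrangements are strictly decreasing, equality for $j=2$ forces neighbors to have the same translation and opposite signs. Hence $u$ is ordered.

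{\it Branches.} Rescale time to period $2\pi$. By (\ref{green}), the map $(\omega,q)\mapsto q-G_+\Phi'(q)$ is real analytic for $\omega>\Omega_+$ and $q$ in the separable space of continuous antiperiodic $\ell^2$-valued functions. Its $q$-derivative is the identity minus a compact operator.

By Lyapunov--Schmidt reduction, its zero set is locally a finite-dimensional real analytic set. It is therefore a countable union of analytic manifolds~\cite{BM}. By Sard's theorem, almost every $\omega$ is a regular value of the projection $(\omega,q)\mapsto\omega$ on all of them. Every symmetric breather with such a frequency lies on an analytic curve of solutions parametrized by $\omega$. The final assertion now follows from Theorem~\ref{t3}. \hfill$\square$

\subsection{Sound radiation and proof of Theorem~\ref{t5}}

Here $\nabla\Omega^{-1}$ is unitary and commutes with $\Omega$. So we may identify $q$ with the strain $r$, and $K$ with multiplication by $W''(r_n)-1$. This sequence lies in $\ell^2$, so $K(t)$ maps $\ell^2$ into $\ell^1$.

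By (\ref{qp}), $\overline{W'(r)}=0$. Hence $\bar r=\overline{r-W'(r)}$ belongs to $\ell^1$, and
\begin{equation}\label{Dprime}
\Delta'(\omega)=-\sum_n\overline{(K\xi)_n}.
\end{equation}
Nondegeneracy persists near $\omega_0$. Let $e(\lambda)=e_\lambda(\dot q,\dot q)$. By (\ref{exact}), (\ref{xi}) and (\ref{slope}),
\begin{equation}\label{e3}
\frac{e(\lambda)}{\lambda^2}=-2\pi H'(\omega)+4\la(R(\lambda)-R(0))\dot h,\dot h\ra+2\lambda\la(R(\lambda)-R(-\lambda))h,\dot h\ra-\lambda^2\la R(\lambda)h,h\ra .
\end{equation}
After rescaling time, $h$, $\dot h$ and $\tilde K$ are continuous in $\omega$, and $R$ is strongly continuous in $(\lambda,\omega)$. All remainders below refer to the joint limit $\lambda\downarrow0$, $\omega\to\omega_0$. The last two terms in (\ref{e3}) are $o(\lambda)$.

For the second term, the resolvent identity gives
\begin{equation}\label{res}
\la(R(\lambda)-R(0))\dot h,\dot h\ra=\la(G(\lambda)-G(0))y(0),y(-\lambda)\ra,\qquad y(\lambda)=(1-\tilde KG(\lambda))^{-1}\dot h=\dot h+\tilde KR(\lambda)\dot h .
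\end{equation}
On the frequencies $k\ne0$, $G(\lambda)$ is differentiable in norm at $0$. Its derivative is skew-adjoint, because $G(\lambda)^*=G(-\lambda)$. These frequencies therefore contribute $o(\lambda)$ to (\ref{res}).

At $k=0$, the difference $G(\lambda)-G(0)$ equals $\lambda^2(\lambda^2+\Omega^2)^{-1}$. Its matrix entries are
\[
\frac{\lambda}{\sqrt{4+\lambda^2}}\,\rho^{|n-l|},\qquad\rho+\rho^{-1}=2+\lambda^2,\quad0<\rho<1 .
\]
Since $\dot h$ and $\dot q$ have zero mean, $\overline{y(\lambda)}=\overline{KR(\lambda)\dot h}$. This is continuous in $(\lambda,\omega)$ with values in $\ell^1$. By (\ref{xi}), (\ref{Dprime}) and $\overline{K\dot q}=0$, the entries of $\overline{y(0)}$ sum to $-\omega\Delta'/2$. Dominated convergence shows that (\ref{res}) equals
\[
T\,\frac\lambda2\Big(\frac{\omega\Delta'}{2}\Big)^2+o(\lambda).
\]
Substitution in (\ref{e3}) gives the expansion that replaces (\ref{old}):
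\begin{equation}\label{new}
e(\lambda)=-2\pi\lambda^2\Big[H'(\omega)-\lambda\Big(\tfrac12\omega_0\Delta'(\omega_0)^2+o(1)\Big)\Big].
\end{equation}

Choose $\lambda_0$ and a neighborhood of $\omega_0$ so that the inner bracket has a positive lower bound for $0<\lambda\le\lambda_0$. Shrink the neighborhood so that $e(\lambda_0)>0$.

If $H'\le0$, then $e>0$ on $(0,\lambda_0]$, which proves (b). If $H'>0$, then $e<0$ for small $\lambda$, so $e$ has a zero in $(0,\lambda_0)$. By (\ref{new}), every such zero is $\mathcal O(H')$ and satisfies (\ref{rate}), which proves (a). If $m_+$ is odd, (\ref{deg}) gives $\deg D(\lambda_0)=-1$. So $D(\lambda)$ has a kernel for some $\lambda>\lambda_0$, which proves (c). \hfill$\square$

{\it The example.} For $W'(r)=r+r^2+r^3/3$ we have $rW'=4W+r-W'$. Let $I=\|p\|^2/2\pi>0$ be the action variable. Then $H'=\omega I'$ by (\ref{Hprime}). The virial identity and the definition of $H$ give
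\[
\sum_n\overline{r_nW'(r_n)}=\omega I,\qquad\sum_n\overline{W(r_n)}=H-\tfrac12\omega I .
\]
Hence $\Delta=3\omega I-4H$ and $\Delta'=3I-H'$. At every extremum of the energy, $\Delta'=3I>0$.

\end{document}
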